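\documentclass[a4paper, 10pt]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\operatorname{NP}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\dF}{d_{\mathrm{F}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title{On the complexity of the Fr\'echet distance of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that deciding whether two triangulated surfaces of arbitrary genus are within a given
Fr\'echet distance is $\NP$-complete for polyhedral norms. For the Euclidean norm the problem is in
$\ER$, and it is in $\NP$ if an exponentially small error is tolerated. It follows that in the
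bit-model the Fr\'echet distance of continuous surfaces in a computable metric space can be computed
with an $\NP$ oracle in time polynomial in the size of a sample. In dimension four and above the
Fr\'echet distance is not computable.
\end{abstract}

\section{Introduction}

Let $M$ and $N$ be homeomorphic compact surfaces, and let $A \colon M \to X$ and $B \colon N \to X$
be continuous maps into a metric space. Their \emph{Fr\'echet distance} is
\begin{equation}\tag{*}\label{eq:frechet}
\dF(A,B) = \inf_{g} \, \max_{x \in M} \, d\left(A(x), B(g(x))\right),
\end{equation}
where $g$ ranges over the \emph{admissible} homeomorphisms $M \to N$. Classically $M = N = [0,1]^2$,
and admissible means orientation-preserving. We allow any genus and any number of boundary components.
We treat two conventions at once: either $M$ and $N$ are oriented and $g$ has to preserve orientation,
or all homeomorphisms are admissible, in which case the surfaces may be non-orientable.

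For polygonal curves the analogous distance can be computed in polynomial time \cite{AltGodau}.
For triangulated surfaces Godau \cite{Godau} proved in 1998 that the decision problem is $\NP$-hard,
and upper bounds have been slow to follow. Alt and Buchin \cite{AltBuchin} established upper
semicomputability. Nayyeri and Xu gave exponential-time approximation algorithms in genus zero
\cite{NX1}. They later proved that the problem is decidable, and that it is in PSPACE when one of the
surfaces is a triangle \cite{NX2}. Buchin, Ophelders, and Speckmann \cite{BOS} proved membership in
$\NP$ for real-valued maps on a sphere, or on a disc with constant boundary values, and showed that
this case is already $\NP$-hard. The complexity of the general problem is listed as open in the
compendium on the existential theory of the reals \cite[CG-Open29]{Compendium}. In the bit-model of
real computation, Neumann \cite{Neumann} showed that \eqref{eq:frechet} is computable for continuous
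maps from the square to a computable metric space. His algorithm relies on unbounded search, and he
left the complexity open.

We prove the following. A \emph{triangulated surface in $\R^d$} is a map from a simplicial surface to
$\R^d$ which is affine on each simplex and has rational values at the vertices. The simplicial surface
and the dimension $d$ are part of the input.

\begin{Theorem}\label{thm:main}
Let $A$ and $B$ be triangulated surfaces in $\R^d$, and let $\delta$ be rational.
\begin{enumerate}
\item For the maximum norm, and for any norm whose unit ball is given by rational linear inequalities,
deciding whether $\dF(A,B) \leq \delta$ is in $\NP$. The distance is a rational number of polynomial
length, and it can be computed exactly in polynomial time with an $\NP$ oracle.
\item For the Euclidean norm, deciding whether $\dF(A,B) \leq \delta$ is in $\ER$. Moreover, with $k$
given in unary, there is a language in $\NP$ which contains all instances with $\dF(A,B) \leq \delta$
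and none with $\dF(A,B) \geq \delta + 2^{-k}$.
\end{enumerate}
\end{Theorem}

In view of the hardness result of \cite{BOS}, the problem in the first part is $\NP$-complete.
For continuous surfaces we obtain a quantitative form of Neumann's theorem.

\begin{Theorem}\label{thm:bit}
Let $X$ be a computable metric space, and let $A, B \colon [0,1]^2 \to X$ have modulus of continuity
$\omega$. Then $\dF(A,B)$ can be computed to within $2^{-k}$ as follows. One evaluates, to within
$2^{-k-3}$, the distances between the images of the points of the grid of mesh width
$2^{-\omega(k+3)}$, and then runs a polynomial-time algorithm with an $\NP$ oracle on these numbers.
\end{Theorem}

Thus for Lipschitz surfaces an error $\varepsilon$ requires time polynomial in $1/\varepsilon$ with an
$\NP$ oracle, apart from the cost of evaluating the distances. The proof applies to all compact
surfaces. Some restriction on the dimension of the domain is necessary even for computability.

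\begin{Theorem}\label{thm:high}
Let $q \geq 4$. No algorithm, given rational piecewise linear maps $A, B \colon [0,1]^q \to \R$,
distinguishes $\dF(A,B) \leq 1$ from $\dF(A,B) \geq 2$.
\end{Theorem}

Two questions remain open. We do not know whether the exact Euclidean problem is in $\NP$, and we do
not know whether the distance is computable on $[0,1]^3$.

The proof of Theorem \ref{thm:main} is organised as follows. In Section \ref{sec:drawings} we describe
a homeomorphism by the way in which it draws a graph on $M$ across a graph on $N$. Such descriptions
are also the basis of \cite{NX1, NX2}. The difficulty is that we have no polynomial bound on the number
of crossings (compare \cite{KM}), while every crossing carries two real coordinates.
Section \ref{sec:reduction} shows that polynomially many different coordinates suffice. The distance
is then the least value of a finite family of small convex programs, each subject to a purely
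topological condition which prescribes the pairs of edges that may cross. Section
\ref{sec:certificates} shows that this condition is in $\NP$.

The topological condition is a form of weak realisability. In the plane, weak realisability was shown
to be in $\NP$ by Schaefer, Sedgwick, and \v{S}tefankovi\v{c} \cite{SSS}, who used an exponential bound
on the number of crossings \cite{SS} and word equations. Our certificate uses neither, and it works in
every genus. We simplify a drawing by flips, which is the dual form of splitting a train track
\cite{PennerHarer}. We record only the polynomially many flips at which the region occupied by some
edge shrinks, and we certify everything in between by the classification of surfaces. The removal of
bigons and spirals in Section \ref{sec:reduction} is taken from the theory of string graphs
\cite{PachToth, KSSS}. The use of convex polygons in Section \ref{sec:drawings} follows an idea of
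Buchin, Buchin, and Wenk \cite{BBW}.

\section{Preliminaries}

A \emph{surface} is a compact connected $2$-manifold, possibly with boundary. We fix homeomorphic
simplicial surfaces $M$ and $N$ with $n$ simplices in total, a norm on $\R^d$, and maps
$A \colon M \to \R^d$ and $B \colon N \to \R^d$ which are affine on each simplex. Points of $M$ and $N$
are described by barycentric coordinates. We often use that $(x,y) \mapsto \norm{A(x) - B(y)}$ is convex
on the product of a triangle of $M$ and a triangle of $N$.

All arcs and homeomorphisms between surfaces will be piecewise linear. This does not change the infimum
in \eqref{eq:frechet}, since every homeomorphism of compact surfaces is a uniform limit of piecewise
linear ones. For this fact, the Schoenflies theorem, and the classification of surfaces see
\cite{Moise}. For the facts on linear programming that we use see \cite{Schrijver}. The class $\ER$
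consists of the problems which reduce in polynomial time to the existential theory of the reals. It is
closed under nondeterministic polynomial-time reductions, as one sees by encoding the reduction as in
the Cook--Levin theorem.

A \emph{cell graph} on a surface is an embedded simple graph which contains the boundary and whose
faces are open discs. An edge is \emph{interior} if it is not contained in the boundary. Let $G$ and
$H$ be cell graphs on $M$ and $N$, and let $\iota \colon V_0 \to V(H)$ be an injection defined on a set
$V_0$ of vertices of $G$ which includes all boundary vertices. An admissible homeomorphism
$g \colon M \to N$ is \emph{transversal} if it extends $\iota$, and if outside
$\iota(V_0) \cup \partial N$ the graphs $g(G)$ and $H$ meet in finitely many points, at each of which
the interiors of two edges cross. We call these points the \emph{crossings}.

\section{Drawings}\label{sec:drawings}

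Choose one vertex in every triangle of $M$. Call a segment in the triangle \emph{vertical} if the
barycentric coordinate of that vertex is constant on it. Let $P \subseteq M$ be a finite set which
contains the vertices of $M$. Through every point of $P$ in the interior of a triangle, draw the maximal
vertical segment in that triangle. These segments and the edges of $M$, subdivided at the points of $P$
and at the ends of the segments, form a cell graph. We call it the \emph{striped subdivision} defined by
$P$. It has $O(n + |P|)$ edges, and its closed faces are convex polygons, each contained in a triangle
of $M$. We use the same terminology for $N$.

\begin{Definition}
A \emph{$\delta$-drawing} consists of the following data.
\begin{enumerate}
\item Striped subdivisions $G$ of $M$ and $H$ of $N$, and an injection $\iota \colon V(G) \to V(H)$
whose image contains the vertices of $N$, such that $\norm{A(v) - B(\iota(v))} \leq \delta$ for all
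$v \in V(G)$.
\item A transversal homeomorphism $g$.
\item For every crossing $p$ of edges $g(e)$ and $f$, points $x_p \in e$ and $y_p \in f$ with
$\norm{A(x_p) - B(y_p)} \leq \delta$. Along each edge of $G$ the points $x_p$ must occur in the same
order as the crossings, and so must the points $y_p$ along each edge of $H$. Coincidences are allowed.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:convex}
Let $D$ be a triangulated disc with all vertices on $\partial D$, and let $C$ be a convex polygon.
Let $k \colon D \to C$ be affine on each triangle, and suppose that it maps $\partial D$
homeomorphically onto $\partial C$. Then $k$ is a uniform limit of homeomorphisms $D \to C$ which agree
with $k$ on $\partial D$.
\end{Lemma}
\begin{proof}
Fix an interior point $o$ of $C$. Move the images of the vertices slightly, along rays from $o$, so
that they become the corners of a strictly convex polygon $C'$. The resulting map $k' \colon D \to C'$,
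affine on each triangle, is a homeomorphism close to $k$. Let $c \colon C' \to C$ fix $o$, return the
corners to their old places, and be affine on the triangles spanned by $o$ and the sides of $C'$. Then
$c$ is a homeomorphism close to the identity, and $c \circ k'$ agrees with $k$ on $\partial D$.
\end{proof}

\begin{Proposition}\label{prop:drawings}
\hfill
\begin{enumerate}
\item If $\dF(A,B) < \delta$, then there is a $\delta$-drawing whose graphs have $O(n)$ edges.
\item If there is a $\delta$-drawing, then $\dF(A,B) \leq \delta$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For the first claim, take an admissible $g$ with $\norm{A - B \circ g} < \delta$ everywhere. Let $G$ be
the striped subdivision defined by $V(M) \cup g^{-1}(V(N))$, and let $H$ be the one defined by
$g(V(G))$. Let $\iota$ be the restriction of $g$ to $V(G)$. A small perturbation of $g$, fixed on
$V(G)$, makes it transversal. Put $x_p = g^{-1}(p)$ and $y_p = p$.

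For the second claim, fix $\varepsilon > 0$. At the cost of replacing $\delta$ by
$\delta + \varepsilon$, we may assume that the points $x_p$ and $y_p$ are interior to their edges and
strictly ordered. After composing $g$ with homeomorphisms which preserve all vertices, edges, and faces
of $G$ and of $H$, we have $g(x_p) = y_p = p$ for all crossings $p$.

The vertices of $G$ and the points $x_p$ cut $G$ into segments. A segment of an interior edge is mapped
by $g$ into a closed face of $H$. A boundary edge is mapped into an edge of $N$, because all vertices of
$N$ lie in $g(V(G))$. So there is a map $\bar g \colon G \to N$ which is affine on each segment and
agrees with $g$ at its ends. By convexity, $\norm{A - B \circ \bar g} \leq \delta + \varepsilon$ on $G$.

We first bring $g$ close to $\bar g$ on $G$. On the boundary edges this is a reparametrisation. In a
face $C$ of $H$, the images of segments of interior edges are chords with disjoint interiors. No two
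have the same ends, as $G$ is simple and a crossing is an end of only one chord in $C$. Mark on
$\partial C$ the corners, the ends of the chords, and one further point between any two consecutive
ones. The chords are diagonals of the abstract polygon with these vertices, and we complete them to a
triangulation. Lemma \ref{lem:convex} provides chords of $C$ with the same ends and disjoint interiors
which, as parametrised arcs, are arbitrarily close to the straight ones. By the Schoenflies theorem, a
homeomorphism of $C$ which fixes $\partial C$ carries the old parametrised chords to the new ones. Hence
we may assume that $\norm{A - B \circ g} \leq \delta + 2\varepsilon$ on $G$.

Now let $C$ be a closed face of $G$. The disc $D = g(C)$ has no vertex of $N$ in its interior, so the
edges of $N$ cut it into simple polygons, each lying in one triangle of $N$. Triangulate these polygons
by diagonals, with enough vertices on $\partial D$ for $g^{-1}$ to be affine on every boundary edge.
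Extend $g^{-1}|_{\partial D}$ affinely over the triangles to a map $k \colon D \to C$. By convexity,
$\norm{A \circ k - B} \leq \delta + 2\varepsilon$ on $D$. By Lemma \ref{lem:convex} there is a
homeomorphism $D \to C$ with the same boundary values which satisfies this bound with
$\delta + 3\varepsilon$. The inverses of these homeomorphisms fit together to an admissible
homeomorphism $M \to N$.
\end{proof}

\section{Reduction to a finite search problem}\label{sec:reduction}

Fix $G$, $H$, and $\iota$ with $O(n)$ edges for which a $\delta$-drawing exists, and choose such a
drawing with the least number of crossings. Direct each edge $f$ of $H$, and think of it as running
upwards. A crossing of $g(e)$ with $f$ is called \emph{low} if, for one of the two directions of $e$,
all earlier crossings of $g(e)$ with $f$ lie above it. It is called \emph{high} if, for one of the two
directions, all earlier ones lie below it. The main step of this section is to show that low and high
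crossings cannot alternate often.

\begin{Lemma}\label{lem:alternation}
The sequence of crossings on an edge $f$ of $H$ can be divided into $O(n^2)$ intervals, each of which is
a singleton, or contains no low crossing, or contains no high crossing.
\end{Lemma}
\begin{proof}
Suppose that a modification of $g$ deletes some crossings, creates none, and keeps the order of the
remaining ones along all edges. The result is again a $\delta$-drawing, so by minimality no such
modification exists.

Number the crossings on $f$ by $1, \dots, m$ from the bottom. They cut $f$ into two \emph{end segments}
and $m - 1$ \emph{gaps}. The gaps are chords of the faces of $g(G)$, and they cut these faces into
\emph{tiles}. The \emph{degree} of a tile is the number of gaps on its boundary. A tile is
\emph{special} if it contains a vertex of $g(G)$ or an end segment of $f$. Each corner of a face lies in
just one tile of that face, so there are $O(n)$ special tiles.

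The boundary of any other tile consists alternately of gaps and subarcs of edges of $g(G)$, and these
subarcs meet $f$ only at their ends. Such a tile cannot have degree one, since pushing its subarc across
its gap would delete crossings. If it has degree two, we call it a \emph{rectangle}. The tiles of a face
are the nodes of a tree whose edges are the gaps, so the sum of $\deg - 2$ over them is negative.
Rectangles contribute $0$ to this sum, special tiles at least $\frac13\deg - 2$, and the remaining tiles
at least $\frac13\deg$. Hence the tiles other than rectangles have total degree $O(n)$. We cut the
sequence $1, \dots, m$ at each gap which borders such a tile, and obtain $O(n)$ blocks.

Consider a block with at least two elements, and name the two sides of $f$ left and right. For $i$ in
the block, let $\ell(i)$ be the next crossing with $f$ that is reached by following $g(G)$ from $i$ to
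the left. Define $r(i)$ in the same way on the right. The arcs which leave consecutive crossings of the
block on the same side are opposite sides of a rectangle. Two rectangles which share such an arc lie in
different faces, and so end in different gaps. It follows that on the block each of $\ell$ and $r$ has
the form $i \mapsto c + i$ or $i \mapsto c - i$, and that all its arcs arrive on the same side of $f$.
The numbers $\ell(i) - i$ and $r(i) - i$ are non-zero, and each changes sign at most once. By cutting
each block at most twice we obtain $O(n)$ intervals, each of which is a singleton or has both signs
constant. Let $J$ be an interval of the latter kind.

If both signs are positive, then $J$ contains no high crossing. If both are negative, it contains no low
crossing. In the remaining case we may assume, after exchanging the names of the sides, that
$\ell(i) > i > r(i)$ on $J$. We claim that $r(J)$ lies entirely below $J$.

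Otherwise there is $i \in J$ with $r(i) = i - s \in J$. If $r$ reversed the order on $J$, or if its arcs
arrived on the right, then $r(i - s) = i$, contrary to the sign of $r(j) - j$. So $r(j) = j - s$ on $J$,
and the arcs arrive on the left. Take a thin disc around the part of $f$ from $i - 2s + 1$ to $i$.
Attach to it a thin neighbourhood of the band formed by the arcs leaving $i - s + 1, \dots, i$ to the
right and by the rectangles between them. As $r$ preserves the order and the arcs change sides, the
result is an annulus. The graph $g(G)$ meets it in $s$ disjoint arcs, each joining the two boundary
circles. For $i - s < j \leq i$, one of them enters on the left at $j$, crosses $f$, follows the band,
crosses $f$ at $j - s$, and leaves on the right. Replace it by an arc with the same ends which stays in
the thin disc and crosses $f$ only at $j - s$. The new arcs can be chosen disjoint. Both systems cut the
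annulus into discs, so they differ by a homeomorphism which fixes its boundary. This modification
deletes crossings, creates none, and keeps the order of the others. The contradiction proves the claim.

Suppose now that $i \in J$ is low for a certain directed edge. Among the crossings of this edge with
$f$, the predecessor of $i$ must be $\ell(i)$. So its successor is $r(i)$, which lies below $J$.
Therefore no later crossing in $J$ is low for this directed edge. Thus $J$ contains only $O(n)$ low
crossings. Making each of them a singleton completes the proof.
\end{proof}

\begin{Lemma}\label{lem:few}
The points $x_p$ and $y_p$ of the drawing can be chosen so that on each edge of $G$ and of $H$ they take
only $O(n^3)$ different values.
\end{Lemma}
\begin{proof}
Identify all edges with real intervals. Divide the crossings on each edge $f$ of $H$ as in Lemma
\ref{lem:alternation}. On an interval without high crossings let $y'_p$ be the largest of the old
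values. On every other interval let it be the smallest. Then $y'$ is monotone along $f$, and it takes
$O(n^3)$ values on all of $H$. Moreover $y'_p \geq y_p$ if $p$ is low, and $y'_p \leq y_p$ if $p$ is
high.

Let $p$ be a crossing of $g(e)$ and $f$. The set
\[ E = \left\{ (x,y) \in e \times f \;\middle|\; \norm{A(x) - B(y)} \leq \delta \right\} \]
is convex. Among the crossings of $g(e)$ and $f$, let $p^-$ be the lowest one which is not after $p$
along $e$, and let $p^+$ be the lowest one which is not before $p$. Both are low, so
\[ x_{p^-} \leq x_p \leq x_{p^+} \quad \text{and} \quad y_{p^\pm} \leq y'_{p^\pm} \leq y'_p. \]
By convexity, $E$ contains a point $(x_p, y)$ with $y \leq y'_p$. The same argument with high crossings
gives such a point with $y \geq y'_p$. Hence $(x_p, y'_p) \in E$.

The set $I_p$ of all $x \in e$ with $\norm{A(x) - B(y'_p)} \leq \delta$ is therefore a closed interval
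containing $x_p$. It depends only on $e$ and $y'_p$. Let $x'_p$ be the maximum of $\min I_{p'}$ over all
crossings $p'$ on $g(e)$ which are not after $p$. Then $x'$ is monotone along $e$ and takes $O(n^3)$
values. Also $\min I_p \leq x'_p \leq x_p$, so that $x'_p \in I_p$.
\end{proof}

The \emph{type} of a striped subdivision records the carrier simplex of each vertex, and the ordered
list of vertices on each edge of the triangulation and on each maximal vertical segment. The
subdivisions of a given type are the solutions of a system of linear equations and strict linear
inequalities in the barycentric coordinates of the vertices. Any two of them differ by a homeomorphism
which preserves all simplices of the triangulation. Whether a proposed type occurs can be checked by
linear programming.

\begin{Definition}\label{def:scheme}
A \emph{scheme} consists of
\begin{enumerate}
\item the types of striped subdivisions $G$ of $M$ and $H$ of $N$, and an injection
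$\iota \colon V(G) \to V(H)$ whose image contains the vertices of $N$;
\item a division of every interior edge of $G$ and $H$ into consecutive \emph{pieces}, at least two for
each interior edge of $G$;
\item a set $R$ of pairs $(a,b)$, where $a$ is a piece of $G$ and $b$ is a piece of $H$.
\end{enumerate}
Regard the pieces as the interior edges of two finer cell graphs. The scheme is \emph{realisable} if
there is a homeomorphism $g$ which is transversal for these graphs and $\iota$, such that $g(a)$ crosses
$b$ only if $(a,b) \in R$.
\end{Definition}

With a scheme we associate a convex program. Its variables are a number $\delta$, positions $x_v$ and
$y_w$ for the vertices of $G$ and $H$, and one point $x_a$ or $y_b$ for each piece. The \emph{order
constraints} are the linear systems of the two types, with strict inequalities replaced by weak ones,
together with the requirement that the points of the pieces of an edge lie on that edge in weak order.
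This requirement is linear as well, since every edge is vertical or lies on an edge of the
triangulation. The \emph{distance constraints} are
\[ \norm{A(x_v) - B(y_{\iota(v)})} \leq \delta \;\; \text{ for } v \in V(G), \qquad
   \norm{A(x_a) - B(y_b)} \leq \delta \;\; \text{ for } (a,b) \in R. \]
The order constraints confine each point to a known simplex, so the expressions inside the norms are
affine. The least feasible $\delta$ exists by compactness. We call it the \emph{value} of the scheme.

\begin{Theorem}\label{thm:schemes}
Every realisable scheme has value at least $\dF(A,B)$. Some realisable scheme with $O(n^4)$ vertices and
pieces has value equal to $\dF(A,B)$.
\end{Theorem}
\begin{proof}
Take a feasible point of the program of a realisable scheme, and let $\varepsilon > 0$. Form a convex
combination with a solution of the order constraints that comes from actual subdivisions of the given
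types. If the weight of the latter is small and positive, we obtain actual subdivisions, and the
distance constraints hold with $\delta + \varepsilon$. Let $g$ realise the scheme. For a crossing $p$ of
$g(a)$ and $b$ put $x_p = x_a$ and $y_p = y_b$. This is a $(\delta + \varepsilon)$-drawing, and
Proposition \ref{prop:drawings} gives the first claim.

Let $\delta > \dF(A,B)$. Proposition \ref{prop:drawings} and Lemma \ref{lem:few} give a $\delta$-drawing
with $O(n)$ edges and $O(n^3)$ different points on each edge. Divide each interior edge between
consecutive crossings whose points differ, adding one division point to an edge of $G$ if it would
otherwise have none. Assign to each piece the common point of its crossings. To a piece without
crossings assign any point that respects the order. Let $R$ consist of the pairs of pieces that cross.
This scheme is realisable and has value at most $\delta$. There are only finitely many schemes of this
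size, so one of them serves for all $\delta > \dF(A,B)$.
\end{proof}

\section{Certificates for realisability}\label{sec:certificates}

This section is devoted to the proof of the following theorem.

\begin{Theorem}\label{thm:realisable}
Deciding whether a scheme is realisable is in $\NP$.
\end{Theorem}

In this section $G$ and $H$ denote the finer cell graphs of Definition \ref{def:scheme}, and $V_0$
denotes the domain of $\iota$. Thus $R$ is a set of pairs of interior edges, and every interior edge of
$G$ has an end outside $V_0$. A \emph{triangulation} is now any decomposition of a surface obtained by
gluing triangles along their sides, so loops and multiple edges are allowed. A \emph{flip} removes an
edge between two distinct triangles and inserts the other diagonal of the resulting quadrilateral.
Under the orientation-preserving convention, all surfaces below carry an orientation.

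\begin{Lemma}\label{lem:extension}
Let $S$ and $S'$ be surfaces glued from polygons, and let $Z$ and $Z'$ be subgraphs of their
$1$-skeleta which contain the boundaries. Suppose that we are given an isomorphism $Z \to Z'$ and a
bijection between the components of $S \setminus Z$ and of $S' \setminus Z'$. Deciding whether an
admissible homeomorphism $S \to S'$ induces both is in $\NP$.
\end{Lemma}
\begin{proof}
Cut the surfaces along the edges of $Z$ and $Z'$. The boundaries of the resulting parts consist of
\emph{sides}, two for each interior edge and one for each boundary edge. Guess a bijection of the sides
which lies over the given isomorphism. Check that it defines a homeomorphism between the boundaries of
corresponding parts. Check also that corresponding parts contain corresponding isolated vertices, and
that they agree in Euler characteristic and orientability. For an orientable part, check that the
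induced orientations of its boundary circles are all preserved or all reversed. Under the
orientation-preserving convention they must all be preserved.

These conditions are necessary, and they can be tested in polynomial time. By the classification of
surfaces with boundary, they guarantee that the map on the boundary extends over each part, with the
prescribed images of the isolated vertices. The extensions glue to the required homeomorphism.
\end{proof}

\begin{Lemma}\label{lem:flips}
If the scheme is realisable, then there are an admissible homeomorphism $g$ extending $\iota$ and a
finite sequence of triangulations of $N$, each obtained from the previous one by a flip, with the
following properties.
\begin{enumerate}
\item The first triangulation has polynomial size and contains a subdivision of $H$. Its vertices
include $g(V(G))$, and the vertices of $G$ outside $V_0$ are mapped off $H$. For an interior edge $e$ of
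$G$, the interior of $g(e)$ contains no vertex of the triangulation, and it meets an edge $f$ of $H$
only if $(e,f) \in R$.
\item At each flip, every edge of $g(G)$ which meets the interior of the quadrilateral crosses the edge
that is removed.
\item Every interior edge of $g(G)$ is an edge of the last triangulation.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $g$ realise the scheme, and write $G$ for $g(G)$. The faces of $H$ are discs, so there is a
simplicial triangulation of polynomial size which contains a subdivision of $H$, has the vertices of $G$
among its vertices, and is otherwise in general position with respect to the interior edges of $G$. A
\emph{strand} is a component of the intersection of $G$ with an open triangle.

Suppose that some strand has both ends on one closed side of its triangle, and take an innermost one. If
one of its ends is not a vertex, push it across that side. This deletes crossings and creates none. If
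both ends are vertices, then the strand is an edge $e$ of $G$, and $G$ does not cross the side. The side
is not part of $H$, since $e$ has an end off $H$. It is not an edge of $G$, since $G$ is simple. In this
case move $e$ onto the side. After finitely many such isotopies, every strand joins two different open
sides, or joins a corner to the opposite open side.

Call a side of a triangle a \emph{base} if every strand in the triangle has one end in the interior of
this side and the other end off the closed side. If a strand ends in a corner, then the opposite side is
a base, since strands are disjoint. In any other triangle the strands cut off corners. We insert a
vertex in the region which they leave in the middle, and join it to the three corners by edges which
cross only the strands cutting off the respective corner, once each. Each of the three new triangles has
its old side as a base. This is our first triangulation. It satisfies the first property, and every
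triangle has a base.

The \emph{weight} of an edge of the triangulation is the number of points at which $G$ crosses it.
Suppose that the largest weight $w$ is positive. The number of strands in a triangle is the weight of
its base, and so is at most $w$. Consequently a side of weight $w$ carries an end of every strand in the
triangle, and it is itself a base.

There are an edge $c$ of weight $w$ and a triangle at $c$ whose strands do not all run from $c$ to one
and the same other open side. For otherwise, following an edge of $G$, we would pass from one edge of
weight $w$ to the next forever. This triangle is not glued to itself along $c$, as then all its strands
would join the two copies of $c$. So $c$ can be flipped. It is a base of both adjacent triangles, which
gives the second property.

Picture the quadrilateral as a square with $c$ as its horizontal diagonal. The graph $G$ meets its
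interior in $w$ arcs running from the upper to the lower half of the boundary. As $G$ is simple, no two
of them have the same ends, and we may choose the picture so that they are straight. Let $c'$ be the
vertical diagonal. Order the arcs from left to right. Those whose upper end lies strictly to the left of
$c'$ form an initial interval of this order, and so do those whose lower end lies strictly to the left.
The longer of the two intervals consists precisely of the arcs which enter the new left triangle. Hence
the upper left or the lower left side is a base of that triangle. The same holds on the right. An arc
which joins the top and bottom corners becomes the edge $c'$. If all $w$ arcs crossed $c'$, they would
all join the same two opposite open sides of the square, contrary to the choice of $c$. So $c'$ has
weight less than $w$.

Thus the flip lowers the total weight, and again every triangle has a base. We repeat it until all
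weights are zero. Then there are no strands, which is the third property.
\end{proof}

We have no polynomial bound on the length of this sequence, but only a few of its members need to be
recorded.

\begin{proof}[Proof of Theorem \ref{thm:realisable}]
A \emph{labelling} of a triangulation $T$ assigns to each vertex, open edge, and open triangle a set of
interior edges of $G$. We write $\lambda(x)$ for the label of the cell which contains the point $x$.
Call $(T', \lambda')$ a \emph{successor} of $(T, \lambda)$ if the two triangulations have a common
subgraph $Z$, containing all vertices and the boundary, such that
\begin{enumerate}
\item[(a)] $\lambda$ is constant on each component of $T \setminus Z$;
\item[(b)] there is an admissible homeomorphism $\varphi \colon T' \to T$ which is the identity on $Z$
and satisfies $\lambda'(x) \subseteq \lambda(\varphi(x))$ for all $x$.
\end{enumerate}
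Given (a), the inclusions in (b) depend only on the bijection between complementary components induced
by $\varphi$. So by Lemma \ref{lem:extension} the successor relation is in $\NP$.

A certificate consists of labelled triangulations $(T_0, \lambda_0), \dots, (T_t, \lambda_t)$ on a
common vertex set, each a successor of the previous one, together with admissible identifications of $N$
with $T_0$ and of $M$ with $T_t$. Under these identifications, subdivisions of $H$ and $G$ must become
subgraphs of $T_0$ and $T_t$ respectively. This too is certified by Lemma \ref{lem:extension}. We
further require the following.
\begin{enumerate}
\item Each $v \in V_0$ is the vertex $\iota(v)$. The other vertices of $G$ do not lie on $H$ in $T_0$.
\item In $T_0$, vertices and boundary edges have empty labels. The label of an edge which is part of an
interior edge $f$ of $H$ contains $e$ only if $(e,f) \in R$.
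\item Each interior edge $e$ of $G$ is a single edge of $T_t$, and its label contains $e$.
\end{enumerate}

Suppose that a certificate exists. The composition of all its homeomorphisms is an admissible
homeomorphism $g \colon M \to N$ which extends $\iota$ and maps the other vertices of $G$ off $H$. It
maps the interior of each interior edge $e$ into cells of $T_0$ whose labels contain $e$. So the interior
of $g(e)$ avoids the vertices of $H$ and all edges $f$ with $(e,f) \notin R$. A small perturbation makes
$g$ transversal without affecting this. Hence the scheme is realisable.

Conversely, suppose that the scheme is realisable, and take the sequence of Lemma \ref{lem:flips}. Label
each cell by the set of interior edges $e$ of $G$ such that the interior of $g(e)$ meets the cell. By the
second property, just before a flip the removed edge and the two adjacent triangles have the same label
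$L$. After the flip, the three new cells have labels contained in $L$. So, as a function on $N$, the
labelling can only decrease. Whenever it changes, the sum of the sizes of all labels drops. This sum is
initially at most the number of cells times the number of edges of $G$. Hence the function changes only
polynomially often.

Keep the first triangulation, the last one, and those produced by a flip which changes the function.
Let $(T, \lambda)$ and $(T', \lambda')$ be consecutive ones among those kept. Let $Z$ consist of all
vertices and of those edges of $T$ which are not flipped in between. A point outside $Z$ lies in an open
triangle of $T$, or on an edge which is flipped while the function is still $\lambda$. In the latter case
$\lambda$ is constant on the open quadrilateral of that flip. So $\lambda$ is locally constant outside
$Z$, which gives (a). Condition (b) holds with $\varphi$ the identity of $N$. The three remaining
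requirements follow from the first and third properties in Lemma \ref{lem:flips}. We have found a
certificate of polynomial size.
\end{proof}

\section{Complexity of the Fr\'echet distance}

We can now assemble the upper bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Guess a scheme with $O(n^4)$ vertices and pieces, together with a certificate of its realisability. By
Theorems \ref{thm:schemes} and \ref{thm:realisable}, we have $\dF(A,B) \leq \delta$ if and only if for
some correct guess the program of the scheme is feasible for this $\delta$.

For a polyhedral norm the program is a linear program of polynomial size. Feasibility can be decided in
polynomial time, so the problem is in $\NP$. The distance is the value of one such program, and hence is
a rational number of polynomial length. Binary search with an $\NP$ oracle, followed by rounding with
continued fractions, determines it exactly.

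For the Euclidean norm, feasibility is expressed by linear and quadratic inequalities, so the problem is
in $\ER$. For the last claim, guess in addition a rational solution of the order constraints, and accept
if all norms in the distance constraints are less than $\delta + 2^{-k}$. Acceptance implies
$\dF(A,B) < \delta + 2^{-k}$. Conversely, suppose that the program is feasible for $\delta$. The order
constraints define a bounded polytope whose vertices have polynomial length. By Carath\'eodory's
theorem, a feasible point is a convex combination of polynomially many of these vertices. Round the
coefficients to a number of bits polynomial in $k$ and the input size, keeping them non-negative with
sum one. This gives a rational solution of the order constraints which is accepted.
\end{proof}

Recall that $\omega$ is a modulus of continuity of a map on $[0,1]^2$ if points at distance at most
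$2^{-\omega(j)}$ in the maximum norm have images at distance at most $2^{-j}$.

\begin{proof}[Proof of Theorem \ref{thm:bit}]
Put $\varepsilon = 2^{-k-3}$, and triangulate the grid by diagonals. The image of each triangle under $A$
or $B$ has diameter at most $\varepsilon$. Let $z_1, \dots, z_m$ be the images of the grid points under
both maps. Consider the Fr\'echet embedding
\[ \Phi(z) = \left(d(z, z_1), \dots, d(z, z_m)\right) \in \R^m, \]
where $\R^m$ carries the maximum norm. It satisfies $\norm{\Phi(z_i) - \Phi(z_j)} = d(z_i, z_j)$. The
evaluated distances define triangulated surfaces $A'$ and $B'$ in $\R^m$ which at the grid points are
within $\varepsilon$ of $\Phi \circ A$ and $\Phi \circ B$.

If $x$ lies in a triangle with vertex $u$, then $\norm{A'(x) - \Phi(A(u))} \leq 2\varepsilon$ and
$d(A(x), A(u)) \leq \varepsilon$. The same holds for $B$. Therefore
\[ \Bigl| \, \norm{A'(x) - B'(y)} - d(A(x), B(y)) \, \Bigr| \leq 6\varepsilon < 2^{-k} \]
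for all $x$ and $y$. So $\dF(A', B')$ is within $2^{-k}$ of $\dF(A,B)$, and we compute it by the first
part of Theorem \ref{thm:main}.
\end{proof}

The grid was used only to obtain triangulations whose triangles have small images. The same proof
therefore works for continuous maps on arbitrary compact surfaces.

\section{Higher dimensions}

We use three standard facts of piecewise linear topology \cite{RourkeSanderson}. Homotopic simple closed
curves in the interior of a manifold of dimension at least four are ambient isotopic. Regular
neighbourhoods are unique up to ambient isotopy. Any two full-dimensional balls in the interior of a
connected manifold are ambient isotopic.

\begin{proof}[Proof of Theorem \ref{thm:high}]
By the Novikov--Boone theorem \cite{Rotman}, there is a finitely presented group $\Gamma$ with
unsolvable word problem. Every finite $2$-complex is homotopy equivalent to a compact polyhedron in
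$\R^4$, by a theorem of Stallings \cite{DR}. Taking a regular neighbourhood, we obtain a compact
connected $q$-manifold $W \subseteq (0,1)^q$, with rational vertices, whose fundamental group is $\Gamma$.

Given a word in the generators, compute a simple closed rational polygon $\gamma$ in the interior of $W$
which represents its conjugacy class. Triangulate the cube with $W$ and $\gamma$ as subcomplexes, and
subdivide barycentrically twice. Let $A$ be affine on each simplex, with value $2$ at the vertices of
$\gamma$, value $0$ at the other vertices of $W$, and value $-2$ at all remaining vertices. The simplices
which meet $\gamma$ form a regular neighbourhood $U$ of $\gamma$ in the interior of $W$. We have
$0 \leq A \leq 2$ on $U$, $A = 0$ on $W \setminus U$, and $-2 \leq A \leq 0$ outside $W$. The set
$\{A > -2\}$ deformation retracts onto $W$.

Let $\rho$ be the distance from the centre of the cube in the maximum norm. Put $B = 1$ where
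$\rho \leq 1/8$ and $B = -1$ where $\rho \geq 1/4$, and let $B$ be affine in $\rho$ in between.

Suppose that the word is trivial. Then $\gamma$ is ambient isotopic within $W$ to the boundary of a small
triangle. Hence $U$ lies in the interior of a ball $Q \subseteq W$. Choose an orientation-preserving
homeomorphism $g$ of the cube with $g(Q) = \{\rho \leq 1/4\}$. After composing it with a radial
homeomorphism we also have $g(U) \subseteq \{\rho \leq 1/8\}$. Then $|A - B \circ g| \leq 1$ on $U$, on
$Q \setminus U$, and outside $Q$. So $\dF(A,B) \leq 1$.

Conversely, suppose that $|A - B \circ g| < 2$ everywhere for some homeomorphism $g$. The set
$\{B \circ g \geq 0\}$ is a topological ball which contains $\gamma$ and is contained in $\{A > -2\}$.
Hence $\gamma$ is null-homotopic in $W$, and the word is trivial. An algorithm as in the theorem would
therefore solve the word problem of $\Gamma$.
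\end{proof}

\end{document}
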